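\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\Pj}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}[1]{\noindent{\it #1:}\ }

\begin{document}

\title{Sharp low $M^{\ast}$-estimates on coordinate subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a symmetric convex body in $\R^n$ and let $\theta\in(0,1)$. We show that some coordinate projection of $K$ of dimension at least $(1-\theta)n$ contains a Euclidean ball of radius $\sqrt\theta/(C_KM_K)$, where $C_K$ is the cotype-2 constant. This settles a question of Giannopoulos and Milman. In terms of the volume ratio we obtain the radius $\theta/(e\,vr(K)^{1/\theta}M_K)$, and for cotype $q>2$ we find that the correct power of $\theta$ is $2(q-1)/q^2$. We also determine, up to absolute constants, the largest ball and the largest cube which can be guaranteed with no assumption on $K$. Examples show that all these estimates are optimal, apart from a logarithm of the cotype-$q$ constant.
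\end{abstract}

\maketitle

\section{Introduction}

{\it Notation}. Fix an orthonormal basis $e_1,\ldots,e_n$ of $\R^n$. Let $|\cdot|$ be the Euclidean norm, $D_n$ its unit ball, and $Q_n=[-1,1]^n$. For $\sigma\subseteq\{1,\ldots,n\}$, let $\Pj_\sigma$ be the orthogonal projection onto $\R^\sigma={\rm span}\{e_i:i\in\sigma\}$, and put $D_\sigma=D_n\cap\R^\sigma$, $Q_\sigma=Q_n\cap\R^\sigma$. We call $\sigma$ {\it $\theta$-large} if $|\sigma|\ge(1-\theta)n$, and we denote its complement by $\tau$.

A symmetric convex body $K$ has norm $\|\cdot\|_K$, polar $K^o$ and support function $h_K$. We write $X_K=(\R^n,\|\cdot\|_K)$. If $G=(g_i)$ is a standard Gaussian vector, we set
$$\ell_K=(\E\|G\|_K^2)^{1/2}=\sqrt n\,M_K,$$
so that $M_K$ is the quadratic mean of the norm on the sphere. The volume ratio is $vr(K)=(|K|/|E|)^{1/n}$, where $E$ is the ellipsoid of maximal volume in $K$. For $q\ge2$, the cotype-$q$ constant $C_q(K)$ is the best constant in
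$$\Big(\sum_j\|x_j\|_K^q\Big)^{1/q}\le C_q(K)\Big(\E\Big\|\sum_j\eps_jx_j\Big\|_K^2\Big)^{1/2},$$
where the $\eps_j$ are independent random signs. We write $C_K=C_2(K)$ and $q'=q/(q-1)$. The quantities to be estimated are
\begin{align*}
r_\theta(K)&=\max\{r:\Pj_\sigma(K)\supseteq rD_\sigma\text{ for some $\theta$-large }\sigma\},\\
s_\theta(K)&=\max\{s:\Pj_\sigma(K)\supseteq sQ_\sigma\text{ for some $\theta$-large }\sigma\}.
\end{align*}

\bigskip

{\it Results}. Milman's low $M^*$-estimate [M], in the form obtained in [PT], gives a subspace $F$ of dimension $[(1-\theta)n]$ such that the projection of $K$ onto $F$ contains a ball of radius $c\sqrt\theta/M_K$. Giannopoulos and Milman [GM] asked what remains true when $F$ has to be a coordinate subspace. For an ellipsoid $E$ they proved that $r_\theta(E)M_E\ge c\sqrt{\theta/\log(2/\theta)}$. For a general body they deduced
$$r_\theta(K)\ge\frac{c\,\theta}{\log^2(\frac2\theta)\,C_K\log(2C_K)\,M_K},\qquad
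r_\theta(K)\ge\frac{1}{[C\,vr(K)]^{\frac{C\log(2/\theta)}{\theta}}M_K}.\leqno(1.1)$$
In [GM, Remark 3.5] they left open whether the nearly linear dependence on $\theta$ in the first estimate is optimal, noting that one cannot go beyond $\sqrt\theta$.

The ellipsoidal case now belongs to the theory of restricted invertibility [SS], [NY]. Its logarithm can be removed by Ravichandran's barrier estimate for principal submatrices [R], or by the sampling theorem of Dolbeault, Krieg and Ullrich [DKU]. We recall this in Section 2 and do not claim it as new. Inserted in the argument of [GM], it saves only logarithms in (1.1), because the main losses occur when $K$ is compared with its maximal volume ellipsoid. We know of no further improvement of (1.1).

In Section 3 we use a different ellipsoid and answer the question above.

\stmt{Theorem A}{{\rm (Cotype 2).} For every symmetric convex body $K$ and every $\theta\in(0,1)$,
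$$r_\theta(K)\ge\frac{\sqrt\theta}{C_KM_K}.$$}

In Section 4 an entropy argument gives the optimal form of the second estimate in (1.1).

\stmt{Theorem B}{{\rm (Volume ratio).} For every symmetric convex body $K$ and every $\theta\in(0,1)$,
$$r_\theta(K)\ge\frac{\theta}{e\,vr(K)^{1/\theta}M_K}.$$}

Both the exponent $1/\theta$ and the factor $\theta$ are sharp (Proposition 4.2).

With no assumption on $K$, the isomorphic Sauer--Shelah lemma of Szarek and Talagrand [ST] gives $s_\theta(K)\ge c\theta/\ell_K$; see [GM, Remark 3.6]. Volume and entropy conditions which produce cubes in coordinate projections were found in [V] and [RV]. In Section 5 we prove the following estimate, where
$$\psi(\theta)=\theta\sqrt{\log\frac{e}{\theta(1-\theta)}}.$$

\stmt{Theorem C}{{\rm (Arbitrary bodies).} Let $0<\theta\le1-\frac1n$. For every symmetric convex body $K$ there is a $\theta$-large $\sigma$ with
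$$\Pj_\sigma(K)\supseteq\frac{c}{\ell_K}\Big(\psi(\theta)\,Q_\sigma+\sqrt{\log(e+n\psi(\theta)^2)}\;D_\sigma\Big).$$}

Section 6 treats the range between Theorems A and C.

\stmt{Theorem D}{{\rm (Cotype $q$).} Let $2<q<\infty$ and $\kappa=C_q(K)$. For every $\theta\in(0,1)$,
$$r_\theta(K)\ge c(q)\,\frac{\theta^{2(q-1)/q^2}\,n^{1/q}}{\kappa\log^{2/q}(e\kappa)\,\ell_K},$$
where $c(q)>0$ depends only on $q$.}

The powers of $\theta$, $n$ and $\kappa$ are optimal (Proposition 6.4). We do not know whether the factor $\log^{2/q}(e\kappa)$ is needed. Finally, in Section 7 we show that Theorems A and C together give the correct order for all values of the parameters.

\stmt{Theorem E}{{\rm (Optimality).} Let $0<\theta\le1-\frac1n$ and $\kappa\ge1$. Then, up to absolute constants,
$$\inf_{C_K\le\kappa}\ell_K\,r_\theta(K)\simeq\frac{\sqrt{\theta n}}{\kappa}+\sqrt{\log(e+n\psi(\theta)^2)},\qquad
\inf_K\ell_K\,s_\theta(K)\simeq\psi(\theta)+\frac1{\sqrt n}.$$}

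Moreover, when $n^{-1/3}\le\theta\le1/2$, the body on the right in Theorem C is, up to a constant, the largest possible one which is invariant under permutations and changes of signs (Proposition 7.1).

\medskip

The letters $c,C$ denote positive absolute constants which may change from line to line. We use the following standard facts; see [LT].

(a) For a convex body $L\subseteq\R^\sigma$, we have $L\subseteq\Pj_\sigma(K)$ if and only if $h_L\le1$ on $K^o\cap\R^\sigma$. Also $K^o\subseteq\ell_KD_n$, that is, $D_n\subseteq\ell_KK$.

(b) If $F_1,\ldots,F_N\ge0$ are $b$-Lipschitz and $\E F_j(G)\le a$, then $(\E\max_jF_j(G)^2)^{1/2}\le C(a+b\sqrt{\log(eN)})$.

(c) $(\E\|\sum\eps_jx_j\|^2)^{1/2}\le C\,\E\|\sum g_jx_j\|$ in every normed space.

(d) Contraction: $\E\sup_{y\in T}\sum\eps_i|y_i|\le\E\sup_{y\in T}\sum\eps_iy_i$ for bounded $T\subseteq\R^n$ (see the proof of [LT, Theorem 4.12]).

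(e) Sudakov's inequality: for every integer $N\ge1$, the body $K^o$ is covered by at most $N$ balls of radius $C\ell_K/\sqrt{\log(eN)}$ with centres in $K^o$.

(f) If $Y\ge0$ and an event has probability at least $1/2$, then $Y\le2\E Y$ at some point of this event.

\section{Ellipsoidal case}

The first lemma is the estimate of [R, Section 3], which rests on the barrier method of [BSS] and [SS]. We include a direct proof.

\stmt{Lemma 2.1.}{Let $B$ be a symmetric $n\times n$ matrix, $b<\lambda_{\min}(B)$ and $\phi\ge\tr(B-bI)^{-1}$. For $0\le m\le n-1$, some principal submatrix $B_\sigma$ of order $n-m$ satisfies $\lambda_{\min}(B_\sigma)\ge b+(m+1)/\phi$.}

\pf{Proof} We use induction on $m$. We have $\lambda_{\min}(B)\ge b':=b+1/\phi$, which is the case $m=0$. If $m\ge1$, then $n\ge2$ and this inequality is strict. Let $a_j>0$ be the eigenvalues of $R=(B-b'I)^{-1}$. Those of $(B-bI)^{-1}$ are $a_j/(1+a_j/\phi)$, so the Cauchy--Schwarz inequality gives
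$$(\tr R)^2\le\sum_j\frac{a_j}{1+a_j/\phi}\,\sum_ja_j(1+a_j/\phi)\le\phi\tr R+\tr R^2.$$
Choose $i$ with $(R^2)_{ii}/R_{ii}\ge\tr R^2/\tr R$, and let $B'$ be $B$ without its $i$-th row and column. Then $\lambda_{\min}(B')>b'$, and by the block inversion formula
$$\tr(B'-b'I)^{-1}=\tr R-\frac{(R^2)_{ii}}{R_{ii}}\le\phi.$$
Apply the induction hypothesis to $B'$, $b'$ and $m-1$. \qed

\medskip

We need two consequences, one involving a trace and one a determinant.

\stmt{Theorem 2.2.}{Let $E=\{x:\langle Ax,x\rangle\le1\}$ with $A$ positive definite, and let $r=r_\theta(E)$. Then

{\rm(i)} $r\ge\sqrt\theta/M_E$;

{\rm(ii)} $(1+b/r^2)^{\theta n}\le\det(I+bA)$ for every $b>0$.}

\pf{Proof} Since $h_E(y)^2=\langle A^{-1}y,y\rangle$, the inradius of $\Pj_\sigma(E)$ is $\lambda_{\min}((A^{-1})_\sigma)^{1/2}$. Apply Lemma 2.1 to $A^{-1}$ with $m=[\theta n]$ and the barrier $-s$. This gives
$$\frac{\theta n}{r^2+s}\le\tr(A^{-1}+sI)^{-1},\qquad s\ge0.$$
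The case $s=0$ is (i), because $\tr A=nM_E^2$. Integration over $s\in[0,b]$ gives (ii). \qed

\medskip

\noindent{\bf Remark 2.3.} The constant 1 in (i), and hence in Theorem A, cannot be increased. Take $A=\Pj_{\{1,\ldots,k\}}+\eps I$ and $\theta<k/n$. Then $r\le1$ and $M_E^2=k/n+\eps$. Now let $\eps\to0$ and $\theta\to k/n$.

\section{General case: the cotype-2 constant}

In [GM, Remark 3.6], Pietsch factorization is applied after a first selection of coordinates. We apply it before any selection, together with the classical comparison of the 2-summing and Gaussian norms in spaces of cotype 2 (see [TJ]).

\stmt{Lemma 3.1.}{Every symmetric convex body $K$ contains an ellipsoid $E$ with $M_E\le C_KM_K$.}

\pf{Proof} Suppose that $\sum_j\langle x_j,y\rangle^2\le|y|^2$ for all $y$. Then the covariance of $\sum g_jx_j$ is at most $I$. Applying the cotype inequality to the vectors $g_jx_j$ and averaging, we get
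$$\sum_j\|x_j\|_K^2\le C_K^2\,\E\Big\|\sum_jg_jx_j\Big\|_K^2\le C_K^2\ell_K^2.$$
Thus the identity $\ell_2^n\to X_K$ has 2-summing norm at most $C_K\ell_K$. By Pietsch's theorem there is a probability measure $\nu$ on $S^{n-1}$ such that
$$\|x\|_K^2\le C_K^2\ell_K^2\int\langle x,y\rangle^2\,d\nu(y)=:\langle Ax,x\rangle,\qquad x\in\R^n.$$
The ellipsoid defined by $A$ lies in $K$, and $\tr A=nC_K^2M_K^2$. \qed

\medskip

\pf{Proof of Theorem A} For this ellipsoid, Theorem 2.2(i) gives $r_\theta(K)\ge r_\theta(E)\ge\sqrt\theta/(C_KM_K)$. \qed

\section{General case: the volume ratio}

The volume ratio does not control the trace of the matrix of the maximal volume ellipsoid. It does control the determinant in Theorem 2.2(ii).

\stmt{Lemma 4.1.}{If $E=\{x:\langle Ax,x\rangle\le1\}\subseteq K$ and $b>0$, then
$$\det(I+bA)^{1/2}\le\frac{|K|}{|E|}\,(1+\sqrt b\,M_K)^n.$$}

\pf{Proof} Let $G'$ be an independent copy of $G$. The Gaussian vector $Z=A^{-1/2}G+\sqrt b\,G'$ has covariance $\Sigma=A^{-1}+bI$; call its density $\varphi$. Since $\|A^{-1/2}G\|_K\le|G|$, we have $\E\|Z\|_K^2\le n\beta$, where $\beta=(1+\sqrt b\,M_K)^2$. By Jensen's inequality,
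\begin{align*}
\log\int e^{-\|x\|_K^2/2\beta}\,dx&=\log\E\,\frac{e^{-\|Z\|_K^2/2\beta}}{\varphi(Z)}\\
&\ge-\frac n2-\E\log\varphi(Z)=\frac12\log\det(2\pi\Sigma).
\end{align*}
The integral equals $(2\pi\beta)^{n/2}|K|/|D_n|$. It remains to use $\det\Sigma=\det(I+bA)/\det A$ and $|E|=|D_n|(\det A)^{-1/2}$. \qed

\medskip

\pf{Proof of Theorem B} Let $E$ be the maximal volume ellipsoid of $K$. Choose $\sqrt b=\theta/M_K$ in Theorem 2.2(ii) and Lemma 4.1. Then
$$\frac{\theta^2}{M_K^2\,r_\theta(E)^2}\le[(1+\theta)\,vr(K)]^{2/\theta}\le e^2\,vr(K)^{2/\theta},$$
and $r_\theta(K)\ge r_\theta(E)$. \qed

\stmt{Proposition 4.2.}{Let $\theta\in(0,1)$ and $v\ge2^\theta$. For all sufficiently large $n$ there is a symmetric convex body $K$ in $\R^n$ with $vr(K)\le v$ and $r_\theta(K)M_K\le C\theta v^{-1/\theta}$.}

\pf{Proof} Put $V=v^{1/\theta}\ge2$, $N=\max\{1,[V^2/(96\theta)]\}$ and $k=[\theta n]+1$. For large $n$ we have $N\le k<n$ and $k\le2\theta n$. Split $\{1,\ldots,k\}$ into $N$ blocks $B$ of nearly equal size, and set
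$$L=\{x\in\R^k:|\Pj_Bx|\le1\text{ for all }B\},\qquad K_0={\rm co}\big(D_n\cup(L\times\{0\})\big).$$

We first check that $vr(K_0)\le v$. If $N=1$, then $K_0=D_n$, so assume that $N\ge2$. A point $(x,z)\in K_0\subset\R^k\times\R^{n-k}$ has the form $\lambda(x',z')+(1-\lambda)(x'',0)$, with $(x',z')\in D_n$, $x''\in L\subseteq\sqrt ND_k$ and $|z|\le\lambda\le1$. Writing $u=1-|z|^2$, we get $|x|\le\sqrt u+u\sqrt N$. The fibre of $D_n$ over $z$ has radius $\sqrt u$. Hence
$$|K_0|/|D_n|\le\E(1+\sqrt{Nu})^k,$$
where the expectation refers to the uniform measure on $D_n$. Under this measure $u$ has the beta distribution with parameters $\frac k2+1$ and $\frac{n-k}2$, so
$$\E u^k=\prod_{j=0}^{k-1}\frac{k/2+1+j}{n/2+1+j}\le\Big(\frac{3k}n\Big)^k.$$
By Minkowski's inequality, for large $n$,
$$|K_0|/|D_n|\le(1+\sqrt{3Nk/n})^k\le(1+V/4)^k\le(3V/4)^k\le V^{\theta n}=v^n.$$

Let $K$ be the image of $K_0$ under $(x,z)\mapsto(x,\sqrt{nN/k}\,z)$, so that $vr(K)\le v$. We have $\|(x,z)\|_K\le\|x\|_L+\sqrt{k/(nN)}\,|z|$. By (b), $\ell_K\le C\sqrt{k/N}$ for large $n$, and therefore $M_K\le C\sqrt{\theta/N}\le C\theta/V$. Finally, every $\theta$-large set contains some $i\le k$, and $|x_i|\le1$ on $K$ for such $i$. Thus $r_\theta(K)\le1$. \qed

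\section{General case: no assumption on the body}

We combine symmetrization and contraction for random selectors, a technique used by Talagrand in [T], with weights adapted to a net of $K^o$.

Put $t(p)=p\sqrt{\log(e/p)}$ for $0<p\le1$. The function $t(p)/\sqrt p$ is increasing, and $t(\theta)\simeq\psi(\theta)$ for $\theta\le7/8$. Let $\gamma_p$ be defined by $\Prob(|g_1|\ge\gamma_p)=p$, and set
$$\mu(p)=\E\big(|g_1|\ \big|\ |g_1|\ge\gamma_p\big)\ge c\sqrt{\log(e/p)}.$$
By {\it selectors} with means $p_i$ we mean independent $\{0,1\}$-valued variables $\delta_i$, independent of the signs, with $\E\delta_i=p_i$. They can be realized by taking $\eps_i={\rm sign}\,g_i$ and $\delta_i={\bf1}_{\{|g_i|\ge\gamma_{p_i}\}}$. Conditioning on the products $\eps_i\delta_i$ and using Jensen's inequality, we get
$$\E\Big\|\sum_i\eps_i\delta_i\,\mu(p_i)\,e_i\Big\|_K\le\ell_K.\leqno(5.1)$$
The same holds if the sum is restricted to a subset of the indices.

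\stmt{Lemma 5.1.}{Let $\theta\in(0,1)$, and let $w_i\ge1$ satisfy $\sum w_i^2\le2n$. There is a $\theta$-large $\sigma$ such that
$$\sum_iw_i|y_i|\le C\ell_K/t(\theta),\qquad y\in K^o\cap\R^\sigma.$$}

\pf{Proof} Take selectors with means $p_i=\min\{1,\theta w_i^2/4\}$. Put $\tau=\{i:\delta_i=1\}$ and
$$S=\sup_{y\in K^o}\sum_i(p_i-\delta_i)\mu(p_i)|y_i|\ge0.$$
Symmetrization, (d) and (5.1) give
$$\E S\le2\,\E\sup_{y\in K^o}\sum_i\eps_i\delta_i\mu(p_i)|y_i|\le2\ell_K.$$
Since $\E|\tau|\le\theta n/2$, Markov's inequality and (f) provide a realization with $|\tau|\le\theta n$ and $S\le4\ell_K$. For $y\in K^o\cap\R^\sigma$ all the products $\delta_i|y_i|$ vanish, so $\sum p_i\mu(p_i)|y_i|\le4\ell_K$. If $i\in\sigma$, then $p_i<1$, and hence
$$p_i\mu(p_i)\ge c\,t(\theta w_i^2/4)\ge c\,w_i\,t(\theta/4)\ge c\,w_i\,t(\theta)/4.\qquad\qed$$

\medskip

\pf{Proof of Theorem C} Assume that $\ell_K=1$. By (a), we need a $\theta$-large $\sigma$ with
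$$\psi(\theta)\|y\|_1+\sqrt{\log(e+n\psi(\theta)^2)}\,|y|\le C,\qquad y\in K^o\cap\R^\sigma.\leqno(5.2)$$

\noindent{\it Case 1: $\theta\le7/8$.} Put $\Lambda=t(\theta)\sqrt n$ and $N=\lceil\Lambda\rceil$. Let $F\subseteq K^o\subseteq D_n$ be the set of centres given by (e), and let $a_i=\max_{f\in F}|f_i|$. Then $\sum a_i^2\le N$, so Lemma 5.1 applies with $w_i=(1+na_i^2/N)^{1/2}$. For $y\in K^o\cap\R^\sigma$ it gives
$$\|y\|_1\le C/t(\theta),\qquad\sum_ia_i|y_i|\le C\sqrt N/\Lambda.$$
If $\Lambda<1$, then (5.2) follows because $|y|\le1$. If $\Lambda\ge1$, then $N\le2\Lambda$. Taking $f\in F$ nearest to $y$, we obtain
$$|y|^2=\langle y,f\rangle+\langle y,y-f\rangle\le\frac C{\sqrt N}+\frac{C|y|}{\sqrt{\log(eN)}}.$$
Thus $|y|\le C/\sqrt{\log(eN)}$, and (5.2) follows again.

\medskip

\noindent{\it Case 2: $7/8<\theta\le1-1/n$.} Case 1 gives a set $\sigma_0$ with $|\sigma_0|\ge n/2$ such that $|y|\le C/\sqrt{\log(en)}$ on $T=K^o\cap\R^{\sigma_0}$. Since $\psi(\theta)^2\le\log(2en)$, this bounds the second term of (5.2) for every $\sigma\subseteq\sigma_0$.

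Let $k=\lceil(1-\theta)n\rceil$, and take selectors on $\sigma_0$ with mean $p=2k/|\sigma_0|\le8(1-\theta)$. Put $\sigma=\{i\in\sigma_0:\eps_i\delta_i=1\}$. Then $|\sigma|$ is binomial with integer mean $k$, so $k$ is a median of $|\sigma|$. By (d) and (5.1), the variable $S=\sup_{y\in T}\sum\eps_i\delta_i|y_i|$ has mean at most $1/\mu(p)$. By (f), there is a realization with $|\sigma|\ge k$ and $S\le2/\mu(p)\le C/\psi(\theta)$. For $y\in K^o\cap\R^\sigma$ we have $\|y\|_1=\sum\eps_i\delta_i|y_i|\le S$. \qed

\section{General case: the cotype-$q$ constant}

In this section $2<q<\infty$, $\kappa=C_q(K)$, $\|\cdot\|=\|\cdot\|_K$ and $\ell_K=1$. Let $\|x\|_\tau$ be the distance in $X_K$ from $x$ to $\R^\tau$. This is the norm of $\Pj_\sigma x$ with respect to $\Pj_\sigma(K)$, and it decreases when $\tau$ grows.

The norm is small on the orthogonal complement of a subspace of low dimension. We shall remove that subspace by random sampling, halving its dimension at each step. For a linear map $v$ from a Euclidean space $W$ to $X_K$, let $a_k(v)$ be the least norm of a restriction of $v$ to a subspace of codimension less than $k$. The first lemma is the usual Dvoretzky--Rogers selection, applied to several maps at once.

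\stmt{Lemma 6.1.}{Let $v_1,\ldots,v_L:W\to X_K$ be linear, and let $G_1,\ldots,G_L$ be independent standard Gaussian vectors in $W$. Then
$$\frac1L\sum_{l\le L}a_k(v_l)\le C\kappa\,(kL)^{-1/q}\;\E\Big\|\sum_{l\le L}v_lG_l\Big\|.$$}

\pf{Proof} We may assume that $\dim W\ge k$. For each $l$, choose successively orthonormal vectors $f_{1l},\ldots,f_{kl}$ with $\|v_lf_{jl}\|\ge a_k(v_l)$. By H\"older's inequality, the cotype inequality and (c),
$$k\sum_la_k(v_l)\le C\kappa\,(kL)^{1/q'}\,\E\Big\|\sum_{j,l}g_{jl}v_lf_{jl}\Big\|.$$
By Jensen's inequality, the last expectation is at most $\E\|\sum v_lG_l\|$. \qed

\medskip

The next lemma is a variant of the Maurey--Pisier comparison of random sums under finite cotype (see [LT, Chapter 9]). The multipliers need not be independent of each other.

\stmt{Lemma 6.2.}{Let $\zeta$ be a random vector, independent of the signs, such that $\Prob(|\zeta_i|>s)\le4e^{-s}$ for all $i$ and all $s>0$. Then
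$$\E\Big\|\sum_i\eps_i\zeta_ie_i\Big\|\le Cq\log(e\kappa).$$}

\pf{Proof} The norm $\|a\|_u=\E_\eps\|\sum\eps_ia_ie_i\|$ is 1-unconditional, and $\|{\bf1}_I\|_u\le C$ for every set $I$, by (c). We claim that, if $I$ is a random set with $\Prob(i\in I)\le1/(2L)$ for all $i$, where $L\ge1$ is an integer, then
$$\E\|{\bf1}_I\|_u\le C\kappa L^{-1/q}.\leqno(6.1)$$
Take independent copies $I_1,\ldots,I_L$ of $I$, and put $J_l=I_l\setminus\bigcup_{j\ne l}I_j$. Coordinatewise, $\E({\bf1}_{J_l}\mid I_l)\ge\frac12{\bf1}_{I_l}$. Hence $\E\|{\bf1}_I\|_u\le2\,\E\|{\bf1}_{J_l}\|_u$. The sets $J_l$ are disjoint, so H\"older's inequality and the cotype inequality for the vectors $\sum_{i\in J_l}\eps_ie_i$ give
$$\sum_l\|{\bf1}_{J_l}\|_u\le\kappa L^{1/q'}\Big(\E_\eps\Big\|\sum_{i\in\bigcup J_l}\eps_ie_i\Big\|^2\Big)^{1/2}\le C\kappa L^{1/q'}.$$
This proves (6.1). Now let $I(s)=\{i:|\zeta_i|>s\}$, and use (6.1) with $L=[e^s/8]$ whenever $e^s\ge8$. Since $(|\zeta_i|)_i=\int_0^\infty{\bf1}_{I(s)}\,ds$, we get
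$$\E\|\zeta\|_u\le C\int_0^\infty\min\{1,\kappa e^{-s/q}\}\,ds=Cq\log(e\kappa).\qquad\qed$$

\medskip

In the halving step we sample with a mixed density, as is done in sampling recovery (see [DKU, Section 3]).

\stmt{Lemma 6.3.}{Let $d>0$, $\eta\in(0,1)$, and let $W\subseteq\R^n$ be a subspace with $\dim W\le d$. There are a set $\tau$ with $|\tau|\le\eta n$ and a subspace $W'\subseteq W$ with $\dim W'\le d/2$ such that
$$\|f\|_\tau\le Cq\,\kappa\log(e\kappa)\,d^{-1/q}\sqrt{d/n}\;\eta^{-1/q'}\,|f|,\qquad f\in W\ominus W'.$$}

\pf{Proof} Let $b_i$ be the length of the projection of $e_i$ onto $W$, so that $\sum b_i^2\le d$. Put $w_i=(1+nb_i^2/d)^{1/2}$, and take selectors with means $p_i=\min\{1,\eta w_i^2/4\}$. Set $\tau=\{i:\delta_i=1\}$ and
$$vf=\sum_i(1-\delta_i/p_i)f_ie_i,\qquad f\in W.$$
Then $f-vf\in\R^\tau$, so $\|f\|_\tau\le\|vf\|$. Also $\E|\tau|\le\eta n/2$.

Let $L=\lceil1/\eta\rceil$, and let $v_1,\ldots,v_L$ be independent copies of $v$, independent of the vectors $G_l$ of Lemma 6.1. The coordinates of $\sum v_lG_l$ are
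$$\zeta_i=\sum_{l\le L}(1-\delta_{il}/p_i)\langle G_l,e_i\rangle.$$
If $p_i=1$, then $\zeta_i=0$. Suppose that $p_i<1$, and put $\lambda=\frac\eta4\sqrt{n/d}$. Then $\lambda b_i\le\eta w_i/4$, and so $\lambda b_i/p_i\le1$ and $\lambda^2b_i^2/p_i\le\eta/4$. We have $|1-\delta_i/p_i|\le1/p_i$ and $\E(1-\delta_i/p_i)^2\le1/p_i$. Since $e^{x/2}\le1+x$ on $[0,1]$, it follows that
$$\E e^{\pm\lambda\zeta_i}=\Big(\E\exp\big(\tfrac12\lambda^2b_i^2(1-\delta_i/p_i)^2\big)\Big)^L\le(1+\eta/4)^L\le e^{1/2}.$$
Thus $\lambda\zeta$ satisfies the tail bound of Lemma 6.2. Conditionally on the $G_l$, the $\zeta_i$ are independent and centred. By symmetrization,
$$\E\Big\|\sum_lv_lG_l\Big\|\le2\,\E\Big\|\sum_i\eps_i\zeta_ie_i\Big\|\le Cq\log(e\kappa)\,\eta^{-1}\sqrt{d/n}.$$
Lemma 6.1 with $k=[d/2]+1$ now gives
$$\E\,a_k(v)\le Cq\,\kappa\log(e\kappa)\,(\eta/d)^{1/q}\,\eta^{-1}\sqrt{d/n}.$$
By (f), there is a realization with $|\tau|\le\eta n$ for which $a_k(v)$ is at most twice this bound. Let $W'$ be the orthogonal complement in $W$ of a subspace on which $a_k(v)$ is attained. \qed

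\medskip

\pf{Proof of Theorem D} Put $d=n\theta^{2/q'}/\log^2(e\kappa)$. Lemma 6.1, for the identity map with $L=1$ and $k=[d]+1$, gives a subspace $W_0$ with $\dim W_0\le d$ such that $\|x\|\le C\kappa d^{-1/q}|x|$ on $W_0^\perp$.

Define $\gamma\in(0,1)$ by $\gamma^2=2^{1/q-1/2}$. Apply Lemma 6.3 successively, for $j=0,1,\ldots$, with
$$d_j=2^{-j}d,\qquad\eta_j=(1-\gamma)\gamma^j\theta.$$
We obtain sets $\tau_j$ and subspaces $W_0\supseteq W_1\supseteq\cdots$ with $\dim W_j\le d_j$, ending with $\{0\}$. The union $\tau$ of the $\tau_j$ has at most $\theta n$ elements. By the choice of $d$, for $f\in W_j\ominus W_{j+1}$ we have
$$\|f\|_\tau\le Cq\,\kappa d^{-1/q}\,\gamma^{2j}\big((1-\gamma)\gamma^j\big)^{-1/q'}|f|\le\frac{Cq\,\gamma^j}{1-\gamma}\,\kappa d^{-1/q}|f|.$$
Decomposing an arbitrary $x$ orthogonally and summing, we get $\|x\|_\tau\le Cq(1-\gamma)^{-2}\kappa d^{-1/q}|x|$. Hence $r_\theta(K)\ge c(q)\,d^{1/q}/\kappa$, which is the assertion. \qed

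\stmt{Proposition 6.4.}{Let $2<q<\infty$ and $\theta\in(0,1)$. For every $n$ there is a body $K$ with $C_q(K)=1$ and $\ell_Kr_\theta(K)\le C\sqrt q\,(1+n\theta^{2/q'})^{1/q}$. For every $\kappa\ge1$ and all sufficiently large $n$, there is a body $K$ with $C_q(K)\le\kappa$ and $\ell_Kr_\theta(K)\le C\sqrt q\,(n\theta^{2/q'})^{1/q}/\kappa$.}

\pf{Proof} Split the coordinates into $N=\lceil n\theta^{2/q'}\rceil$ blocks $B$ of nearly equal size, so that $n/(2N)\le|B|\le2\theta^{-2/q'}$. Define
$$\|x\|_K^q=\frac1n\sum_i|x_i|^q+\frac1N\sum_B\Big|\frac1{\sqrt{|B|}}\sum_{i\in B}x_i\Big|^q.$$
This is a subspace of $\ell_q$, so $C_q(K)=1$. Also $\ell_K\le(2\E|g_1|^q)^{1/q}\le C\sqrt q$. If $\theta>1/2$, then $r_\theta(K)\le n^{1/q}\le2N^{1/q}$. If $\theta\le1/2$ and $\sigma$ is $\theta$-large, choose a block with $|B\cap\tau|\le\theta|B|$. For $x\in K$, H\"older's inequality gives
$$\Big|\sum_{i\in B\cap\sigma}x_i\Big|\le N^{1/q}\sqrt{|B|}+(\theta|B|)^{1/q'}n^{1/q}\le3N^{1/q}\sqrt{|B|}.$$
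Since $|B\cap\sigma|\ge|B|/2$, we get $r_\theta(K)\le3\sqrt2\,N^{1/q}$.

For the second assertion, split the coordinates into $m=[\kappa^q]$ nearly equal groups, and take the maximum of the norms just constructed on the groups. This space is $m^{1/q}$-isomorphic to a subspace of $\ell_q$, so $C_q(K)\le\kappa$. By the law of large numbers, $\ell_K\le C\sqrt q$ for large $n$. A $\theta$-large set is $\theta$-large within one of the groups. Hence $r_\theta(K)\le C(n\theta^{2/q'}/m)^{1/q}$ for large $n$. \qed

\section{Extremal bodies for Theorems A and C}

\pf{Proof of Theorem E} The lower bounds follow from Theorems A and C, together with $\ell_KK\supseteq D_n\supseteq n^{-1/2}Q_n$.

For the upper bounds, suppose first that $\theta\le1/2$, and write $t=t(\theta)$. Note that $\theta^2\le t^2\le\theta$. Let $\rho$ be a parameter with $\rho^2\ge\log(e+nt^2)$, and put
$$h=\rho^2/\theta,\qquad N=\lceil nt^2/\rho^2\rceil,\qquad N'=\lceil n/h\rceil.$$
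Then $N\le N'\le n$. Take a partition of the coordinates into $N$ blocks $B$ of nearly equal size, and a second partition into $N'$ parts of nearly equal size. Let $\mathcal J$ consist of the parts of the second partition, together with all sets $J$ which lie in some block $B$ and satisfy $|J|\le\theta|B|$. Define
$$\|x\|_K^2=\frac1{\rho^2}\max_B\frac1{|B|}\Big(\sum_{i\in B}x_i\Big)^2+\frac1h\max_{J\in\mathcal J}|\Pj_Jx|^2.$$

Replacing the first maximum by a sum and the second by $|x|^2$ gives a Euclidean norm, and increases $\|x\|_K^2$ by a factor between 1 and $N'$. Hence $C_K\le\sqrt{N'}$.

Next we bound $\ell_K$. Since $|B|\le2\rho^2/t^2$, we have $\theta|B|\log(e/\theta)\le2h$. So every $J\in\mathcal J$ has at most $2h$ elements, and each block contributes at most $(e/\theta)^{\theta|B|}\le e^{2h}$ sets. Moreover $\log N\le\rho^2$, and $N'\le(1+nt^2)/\theta$ gives $\log N'\le2h$. Thus $\log|\mathcal J|\le Ch$, and (b) shows that $\ell_K\le C$.

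If $\sigma$ is $\theta$-large, choose a block with $|B\cap\tau|\le\theta|B|$. Then $B\cap\tau\in\mathcal J$ and $|B\cap\sigma|\ge|B|/2$. Every $x\in K$ satisfies
$$\Big|\sum_{i\in B\cap\sigma}x_i\Big|\le\rho\sqrt{|B|}+\sqrt{\theta|B|}\,\sqrt h=2\rho\sqrt{|B|}.\leqno(7.1)$$
Therefore $r_\theta(K)\le2\sqrt2\,\rho$. The choice $\rho^2=\max\{\log(e+nt^2),\,2\theta n/\kappa^2\}$ gives $N'\le\lceil\kappa^2/2\rceil\le\kappa^2$, and proves the first upper bound. The choice $\rho^2=e+nt^2$ gives $N=1$. Then (7.1) yields $s_\theta(K)\le4\rho/\sqrt n$, which proves the second.

Now let $\theta>1/2$. For the first upper bound use the body constructed for $\theta=1/2$. It lies in $\sqrt2\,\rho\,Q_n$, so $r_\theta(K)\le\sqrt2\,\rho$. For the second, let $k=\lceil(1-\theta)n\rceil$ and $\|x\|_K=\max_{|J|=k}|\Pj_Jx|$. Then $s_\theta(K)\le k^{-1/2}$, while (b) gives $\ell_K\le C\sqrt{k\log(en/k)}\le C\sqrt k\,\psi(\theta)$. \qed

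\medskip

We conclude by showing that the shape of the body in Theorem C cannot be improved either. Observe that $\log(e+n\psi(\theta)^2)\simeq\log(en)$ when $n^{-1/3}\le\theta\le1/2$.

\stmt{Proposition 7.1.}{Let $\theta\le1/2$, and let $L\subset\R^n$ be a convex body invariant under permutations and changes of signs of the coordinates. Suppose that for every symmetric convex body $K$ there is a $\theta$-large $\sigma$ with $L\cap\R^\sigma\subseteq\ell_K\Pj_\sigma(K)$. Then
$$L\subseteq C\big(\psi(\theta)Q_n+\sqrt{\log(en)}\,D_n\big).$$}

\pf{Proof} Fix $y\ne0$ with $\psi(\theta)\|y\|_1+\sqrt{\log(en)}\,|y|\le1$. We must show that $h_L(y)\le C$. Let $y^1,\ldots,y^n$ be the cyclic shifts of $y$. Let $T$ be the set of all vectors $y^j-\Pj_Iy^j$ with $\|\Pj_Iy^j\|_1\le4\theta\|y\|_1$, and define
$$\|x\|_K=\max_{z\in T}|\langle x,z\rangle|+|x|/\sqrt n.$$
With $\gamma=\sqrt{2\log(1/\theta)}$ we have
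$$\max_{z\in T}|\langle x,z\rangle|\le4\theta\gamma\|y\|_1+\max_j\Big(|\langle x,y^j\rangle|+\sum_i|y^j_i|\,(|x_i|-\gamma)_+\Big).$$
The functions in the last maximum are $2|y|$-Lipschitz. Their Gaussian means are at most $|y|+\theta\|y\|_1$, because $\E(|g_1|-\gamma)_+\le e^{-\gamma^2/2}=\theta$. So $\ell_K\le C$ by (b).

Let $\sigma$ be given by the hypothesis, and choose $j$ uniformly at random. By Markov's inequality, $\Pj_\sigma y^j\in T$ with probability at least $3/4$. By the invariance of $L$ we have $h_L(\Pj_\sigma y^j)\le h_L(y)$ for all $j$. By invariance and convexity, the average of $h_L(\Pj_\sigma y^j)$ is at least $\frac{|\sigma|}nh_L(y)\ge\frac12h_L(y)$. Consequently some $z=\Pj_\sigma y^j$ belongs to $T\subseteq K^o$ and satisfies $h_L(z)\ge h_L(y)/4$. Since $\Pj_\sigma(L)=L\cap\R^\sigma$, the hypothesis gives $h_L(z)\le\ell_Kh_K(z)\le C$. \qed

\end{document}
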